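# Asymptotically Free Extensions of QCD with Arbitrary Colour Singlet Scalars, and Four Jet Widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider six-flavour QCD coupled to any number of colour singlet scalars, with arbitrary Yukawa matrices. We prove at one loop that every Yukawa trajectory without a Landau pole admits exactly one quartic potential that is stable and asymptotically free. The self-couplings therefore never obstruct asymptotic freedom and add no free parameter. The dijet width of each scalar is below $0.359\,\alpha_s$ times its mass, and an explicit model reaches $0.352\,\alpha_s$.

---

Hari Dass and Soni [1] proposed extending QCD by a colour singlet multiplet $(\tilde\sigma,\vec{\tilde\pi})$ of $SU(2)_L\times SU(2)_R$, coupled equally to the three generations. Their theory is asymptotically free (AF) when $\rho=g_y^2/g_3^2$ does not exceed $1/36$. They used this value to estimate the widths of the scalars, and identified their pair production with the four jet excess reported by ALEPH [2].

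The excess did not survive further running [3], and we do not try to revive it. The existence of AF extensions of QCD does not depend on it.

The difficult part of such a construction is the scalar potential. With a single quartic coupling, AF and stability are known to select one trajectory [4–7]. With many scalars one has to solve a large nonlinear system, find out whether any solution is real, and then test it for boundedness from below. This has been done model by model [8–10]. The largest multiplet that can couple independently to six flavours has 72 real fields and 1,215,450 quartic couplings.

In this letter we settle the question for all colour singlet extensions at once. We assume no flavour symmetry and no fixed ratios of couplings, and the result holds at every scale along the flow. As in the flow equation of [1], we work at one loop and neglect the electroweak gauge couplings.

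**The Model**: let $\phi_a$, $a=1,\dots,n$, be real colour singlet fields, with

$$
{\cal L}={\cal L}_{QCD}+\tfrac12(\partial_\mu\phi_a)^2-\left[\bar\Psi_L M(\phi)\Psi_R+{\rm h.c.}\right]-V(\phi),\qquad M(\phi)=\phi_a y_a. \tag{1}
$$

The $y_a$ are arbitrary complex $6\times6$ flavour matrices, and $V$ is a homogeneous quartic polynomial. Masses and cubic terms may be added, since they do not enter the flows below. We call $V$ *stable* if $V(\phi)\ge0$ for all $\phi$.

We write $g$ for the QCD coupling, $\alpha_s=g^2/4\pi$, and $\langle A,B\rangle={\rm Re\,tr}\,A^\dagger B$. The norm $\|\cdot\|$ of a matrix or tensor is the Euclidean norm of its components. Repeated scalar indices are summed.

**The RNG Flows**: with $t=\ln(\mu/\mu_0)/16\pi^2$, the general one-loop equations [4,11] reduce to $dg^2/dt=-14g^4$ and

$$
\frac{dy_a}{dt}=B_a(y)-8g^2y_a,\qquad B_a(y)=F(y_a)+6\langle y_a,y_b\rangle y_b, \tag{2}
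$$

$$
\frac{dV}{dt}=\tfrac12\|\nabla^2V\|^2+6\langle y_a,y_b\rangle\phi_a\partial_bV-6\,{\rm tr}(M^\dagger M)^2. \tag{3}
$$

Here $\nabla^2V$ is the Hessian matrix, and

$$
F(A)=\tfrac12(LA+AR)+2C(A),\qquad L=y_by_b^\dagger,\quad R=y_b^\dagger y_b,\quad C(A)=y_bA^\dagger y_b.
$$

Our main result is the following.

*Let $y_a(t)$ be any solution of eqn (2) that exists for all $t\ge0$. Then eqn (3) has exactly one solution that exists and is stable for all $t\ge0$. At every scale it satisfies*

$$
\frac1{12}\,\frac{{\rm tr}(M^\dagger M)^2}{g^2}\;\le\;V\;\le\;\frac35\,\frac{{\rm tr}(M^\dagger M)^2}{g^2}, \tag{4}
$$

*and all couplings vanish as $t\to\infty$.*

For the proof set $z_a=y_a/g$, $v=V/g^2$, $m=\phi_az_a$, $w={\rm tr}(m^\dagger m)^2$ and $G_{ab}=\langle z_a,z_b\rangle$. From now on $L,R,C,F$ are built from $z$. A prime denotes the derivative with respect to $s=\frac1{14}\ln(g_0^2/g^2)$, which runs from $0$ to $\infty$. Then

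$$
z_a'=B_a(z)-z_a, \tag{5}
$$

$$
v'=\tfrac12\|\nabla^2v\|^2+6\,\phi\cdot G\nabla v+14v-6w. \tag{6}
$$

We first describe the solutions of eqn (5). Introduce the flavour tensors

$$
H_{ij,kl}=(z_a)_{ij}(z_a)^*_{kl},\qquad S_{ij,kl}=(z_a)_{ij}(z_a)_{kl},
$$

and let $S_\pm$ be the parts of $S$ even and odd under $j\leftrightarrow l$. The $36\times36$ matrix $H$ is positive semidefinite, and

$$
x\equiv\langle z_a,z_a\rangle={\rm tr}H={\rm tr}L={\rm tr}R.
$$

With $c_{ab}={\rm tr}\,z_a^\dagger z_b$ we have $\|H\|^2=\sum|c_{ab}|^2$ and $\|S\|^2=\sum{\rm Re}\,c_{ab}^2$. Hence

$$
\|S\|\le\|H\|,\qquad \|G\|^2=\tfrac12(\|H\|^2+\|S\|^2).
$$

Also $\langle z_a,C(z_a)\rangle=\|S_+\|^2-\|S_-\|^2$. It follows that

$$
P\equiv\langle z_a,B_a\rangle=\tfrac12({\rm tr}L^2+{\rm tr}R^2)+3\|H\|^2+5\|S_+\|^2+\|S_-\|^2. \tag{7}
$$

Positivity of this form and the gradient property $B_a=\frac14\partial P/\partial z_a$ are classical [12]. Since ${\rm tr}L^2$ and ${\rm tr}R^2$ lie in $[x^2/6,x^2]$ and $\|H\|^2$ lies in $[x^2/36,x^2]$, we have $x^2/4\le P\le9x^2$.

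Put $z=e^{-s}\zeta(\tau)$ with $\tau=(1-e^{-2s})/2$. Then $d\zeta/d\tau=B(\zeta)$, and there is no Landau pole exactly when $\zeta$ survives for all $\tau<1/2$. By homogeneity its blow-up time is $x_c/(2x_0)$, where $x_0$ is the initial value of $x$ and $x_c$ depends only on the direction of the initial $z$. The bounds on $P$ give

$$
\text{no Landau pole}\iff x_0\le x_c,\qquad \tfrac19\le x_c\le4. \tag{8}
$$

The value $1/9$ is attained by one scalar coupled to one flavour. The value $4$ is attained by the 72 matrices $E_{ij}/\sqrt{18}$ and $iE_{ij}/\sqrt{18}$, where $E_{ij}$ are the matrix units.

Thus $x\le4$ along every pole-free trajectory, so $y_a\to0$. For $x_0<x_c$ the limit $\zeta(1/2)$ is finite and $y_a\propto g^{8/7}$ asymptotically, as in [1].

**Constraints on the Yukawa Couplings**: we need three sets of estimates. They hold at every point of a pole-free trajectory, for any $n$.

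*(a) Quadratic bounds.* The gradient property gives $x'=2P-2x$ and $P'=4\|B\|^2-4P$. By the Schwarz inequality,

$$
(P/x^2)'=4\,(x\|B\|^2-P^2)/x^3\ge0.
$$

Suppose $P>x$ at some scale, and let $p$ be the value of $P/x^2$ there. From then on $x'\ge2x(px-1)$ with $px>1$, so $x$ blows up. Hence $P\le x$ throughout, and eqn (7) gives

$$
3\|H\|^2+5\|S_+\|^2+\|S_-\|^2\le x-x^2/6\le\tfrac32.
$$

Using $\|S\|\le\|H\|$ we obtain

$$
\|G\|^2\le\tfrac38,\qquad 8\|S_+\|^2+4\|S_-\|^2\le\tfrac32. \tag{9}
$$

Next let $\Delta=H-\frac1{18}{\bf 1}$, so that $3\|\Delta\|^2=3\|H\|^2-x/3+1/3$. Then

$$
3\|\Delta\|^2+5\|S_+\|^2+\|S_-\|^2\le\tfrac23x-\tfrac16x^2+\tfrac13\le1. \tag{10}
$$

*(b) The largest eigenvalue $k$ of $G$.* At a given scale, rotate the scalars so that $z_1=\sqrt k\,A$ with $\|A\|=1$. Then

$$
G_{11}'=2k\,[\,6k-1+\langle A,F(A)\rangle\,].
$$

Let $q={\rm tr}(A^\dagger A)^2\ge1/6$ and $c=\langle A,C(A)\rangle$. We have

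$$
\langle A,F(A)\rangle-c=\sum_b\left[\tfrac12\|A^\dagger z_b\|^2+\tfrac12\|z_bA^\dagger\|^2+{\rm Re\,tr}(A^\dagger z_b)^2\right].
$$

Every term is non-negative, because $|{\rm tr}X^2|\le\|X\|^2$. The term $b=1$ equals $2kq\ge k/3$.

The number $c$ is the real scalar product of $A\otimes A$ with $S_+-S_-$, and the even and odd parts of $A\otimes A$ have squared norms $(1\pm q)/2$. By eqn (9),

$$
c^2\le\frac32\left(\frac{1+q}{16}+\frac{1-q}{8}\right)\le\frac{17}{64}.
$$

The function $k(s)$ is locally Lipschitz, so almost everywhere $k'\ge2k\,[\frac{19}3k-1-\frac{\sqrt{17}}8]$. It blows up unless

$$
k\le k_*=\frac3{19}\left(1+\frac{\sqrt{17}}8\right)=0.2392\ldots<0.24. \tag{11}
$$

*(c) Two bounds relative to $w$.* Define $T(A)=Am^\dagger m+mm^\dagger A+mA^\dagger m$, so that $\partial_a\partial_bw=4\langle z_a,T(z_b)\rangle$. We claim that

$$
-\tfrac43w\le\langle mm^\dagger m,F(m)\rangle\le2w,\qquad \sum_a\|T(z_a)\|^2\le\tfrac{25}4w. \tag{12}
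$$

Chiral flavour rotations preserve eqn (10). We may therefore take $m={\rm diag}(\sqrt{\xi_i})$, normalised to $w=\sum\xi_i^2=1$. Both quantities in eqn (12) then have the form

$$
I=\sum_{ij}\left(h_{ij}H_{ij,ij}+u_{ij}\,{\rm Re}\,S_{ij,ji}\right)
$$

with real symmetric coefficients. Under $j\leftrightarrow l$, a tensor supported on the entry $(ij,ji)$ is even if $i=j$. If $i\ne j$, it splits into even and odd parts of equal norm. Eqn (10) and the Schwarz inequality therefore give

$$
\Big(I-\tfrac1{18}\sum h_{ij}\Big)^2\le D\equiv\tfrac13\sum h_{ij}^2+\tfrac35\sum u_{ij}^2-\tfrac25\sum u_{ii}^2. \tag{13}
$$

Put $Q=\sum\xi_i^4\le1$ and $r=\sum\xi_i\sum\xi_j^3$. Since $ab(a-b)^2\le(a^2+b^2)^2/8$,

$$
r=1+\sum_{i<j}\xi_i\xi_j(\xi_i-\xi_j)^2\le\tfrac98+\tfrac12Q.
$$

For the first quantity, $h_{ij}=(\xi_i^2+\xi_j^2)/2$ and $u_{ij}=\sqrt{\xi_i\xi_j}\,(\xi_i+\xi_j)$. Then $\sum h_{ij}=6$ and

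$$
D=\tfrac{41}{30}+\tfrac65r-\tfrac35Q\le\tfrac{163}{60}<\left(\tfrac53\right)^2,
$$

so $|I-\frac13|<\frac53$.

For the second, $h_{ij}=\xi_i^2+\xi_j^2+3\xi_i\xi_j$ and $u_{ij}=2\sqrt{\xi_i\xi_j}\,(\xi_i+\xi_j)$. Then $\sum h_{ij}=12+3(\sum\xi_i)^2\le30$ and

$$
D=\tfrac{127}{15}+\tfrac{44}5r-\tfrac{12}5Q\le\tfrac{611}{30},
$$

so $I\le\frac53+\sqrt{611/30}<\frac{25}4$. This proves eqn (12).

**Existence of a Stable Potential**: we first solve eqn (6) without its quadratic term. We then show that this term removes at most two thirds of the solution, by a barrier argument of the kind familiar from maximum principles.

Let $U(\sigma)$ solve $dU/d\sigma=-6G(s+\sigma)U$ with $U(0)=1$. It is a contraction, since $G\ge0$. The linear equation is solved by

$$
v_0(s,\phi)=6\int_0^\infty e^{-14\sigma}\,w(s+\sigma,U\phi)\,d\sigma. \tag{14}
$$

This is a convex function of $\phi$, because $w$ is the fourth power of a norm of $m$.

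Along the curve $U(\sigma)\phi$ the terms containing $G$ cancel in the evolution of $m$, leaving $dm/d\sigma=F(m)-m$. By eqn (12), $-\frac{28}3w\le dw/d\sigma\le4w$ along this curve. Hence

$$
\tfrac9{35}\,w\le v_0\le\tfrac35\,w. \tag{15}
$$

Since $w\le(\phi\cdot G\phi)^2$, eqn (9) gives, for any orthonormal basis $e_a$,

$$
\sum_av_0(e_a)\le\tfrac6{14}\cdot\tfrac38=\tfrac9{56}. \tag{16}
$$

To bound the Hessian of $v_0$, take a real symmetric matrix $Y$ with $\|Y\|=1$. Put

$$
Y_\sigma=UYU^T,\qquad \nu=\|Y_\sigma\|,\qquad \kappa={\rm tr}(GY_\sigma^2)/\nu^2\in[0,0.24].
$$

Then $d\nu/d\sigma=-12\kappa\nu$. By the Schwarz inequality and eqn (12),

$$
{\rm tr}(Y\nabla^2v_0)=24\int_0^\infty e^{-14\sigma}(Y_\sigma)_{ab}\langle z_a,T(z_b)\rangle\,d\sigma
\le60\sqrt{w(s,\phi)}\int_0^\infty e^{-12\sigma}\nu\sqrt\kappa\;d\sigma.
$$

On the allowed interval, $\sqrt\kappa\le(1+\kappa)\sqrt{0.24}/1.24$. Also $12(1+\kappa)e^{-12\sigma}\nu=-\frac d{d\sigma}(e^{-12\sigma}\nu)$, which integrates to 1. Therefore

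$$
\|\nabla^2v_0\|\le\frac{5\sqrt{0.24}}{1.24}\sqrt w\le1.98\sqrt w. \tag{17}
$$

We can now construct $v$. Each combination $A=e_az_a$ with constant $e$ obeys the linear equation $A'=F(A)+6\langle A,z_b\rangle z_b-A$. It therefore vanishes at all scales or at none. We take $v$ independent of the fields with vanishing couplings. On the remaining fields, $w>0$ for $\phi\ne0$.

Fix $s_1$, set $v(s_1)=v_0(s_1)$, and integrate eqn (6) towards smaller $s$. Integration along the curves $U\phi$ gives

$$
v_0-v=\tfrac12\int_0^{s_1-s}e^{-14\sigma}\|\nabla^2v\|^2(s+\sigma,U\phi)\,d\sigma\ \ge0. \tag{18}
$$

We show that $\psi=v-v_0/3$ stays positive on the unit sphere. Otherwise there is a largest $s<s_1$ at which it vanishes, at a point $\phi$ say. At this scale $0\le\psi\le\frac23v_0$ everywhere. At the point $\phi$ we have $\nabla\psi=0$, $\nabla^2\psi\ge0$ and $\psi'\ge0$.

Every homogeneous quartic $f$ satisfies

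$$
f(\phi+\epsilon e)+f(\phi-\epsilon e)=2f(\phi)+\epsilon^2\,e\cdot\nabla^2f(\phi)\,e+2\epsilon^4f(e).
$$

Apply this to both sides of $\psi\le\frac23v_0$, drop $\psi(e)\ge0$, and optimise over $\epsilon$. Adding $\frac13e\cdot\nabla^2v_0\,e\ge0$ gives

$$
0\le e\cdot\nabla^2v\,e\le e\cdot\nabla^2v_0\,e+\tfrac83\sqrt{v_0(\phi)\,v_0(e)}.
$$

Let $e$ run over an eigenbasis of $\nabla^2v(\phi)$. The triangle inequality and eqns (15)–(17) yield

$$
\|\nabla^2v\|\le\left(1.98+\tfrac83\sqrt{\tfrac{27}{280}}\right)\sqrt w<2.81\sqrt w.
$$

At this point eqn (6) then gives

$$
\psi'=\tfrac12\|\nabla^2v\|^2-4w<0,
$$

since $2.81^2<8$. This contradicts $\psi'\ge0$.

Thus $v_0/3\le v\le v_0$, and the solution extends down to $s=0$. Now let $s_1\to\infty$ along a sequence for which the bounded initial values $v(0)$ converge. Continuous dependence on initial data gives a solution for all $s\ge0$ with the same bounds. Eqn (15) and $3/35>1/12$ give eqn (4). Since $z$ is bounded, $V=g^2v\to0$.

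**Uniqueness**: let $v$ be any solution that exists and is stable for all $s\ge0$. We allow it to depend on fields without Yukawa couplings.

Let $a(s)$ be its maximum on the unit sphere. At the maximum, $\nabla v=4a\phi$ and the Hessian has the eigenvalue $12a$. Hence $a'\ge72a^2+14a-6k_*^2$ almost everywhere, and $a$ blows up unless $a\le3k_*^2/7$. So $v$ is bounded. Eqn (18) then holds with $s_1=\infty$, and $0\le v\le v_0$.

Take two such solutions and write them as $\Lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/24$ with symmetric tensors. Let $\bar\Lambda$ be the mean of the two tensors and $\delta$ their difference. Eqn (6) gives

$$
\tfrac12(\|\delta\|^2)'=14\|\delta\|^2+24\,G_{ae}\delta_{abcd}\delta_{ebcd}+6\,\bar\Lambda_{abef}\,\delta_{abcd}\,\delta_{efcd}. \tag{19}
$$

The second term is non-negative. To bound the third, write $\bar\Lambda[Y]=\bar\Lambda_{abef}Y_{ab}Y_{ef}$.

For $Y\ge0$, Wick's theorem shows that $\bar\Lambda[Y]/8$ is the average of the mean potential over a Gaussian field of covariance $Y$. In particular it is non-negative. For any symmetric contraction image $\tilde G=U^TGU$, the same Gaussian average of $(\phi\cdot\tilde G\phi)^2$ is

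$$
({\rm tr}\,\tilde GY)^2+2\,{\rm tr}(\tilde GY)^2\le\left(\tfrac38+2k_*^2\right)\|Y\|^2\le\tfrac12\|Y\|^2.
$$

With $v\le v_0$ and eqn (14), this gives $0\le\bar\Lambda[Y]\le\frac{12}7\|Y\|^2$ for $Y\ge0$.

A general symmetric $Y$ splits as $Y_+-Y_-$, with $Y_\pm\ge0$ and $Y_+Y_-=0$. Then

$$
\bar\Lambda[Y]=2\bar\Lambda[Y_+]+2\bar\Lambda[Y_-]-\bar\Lambda[Y_++Y_-]\ge-\tfrac{12}7\|Y\|^2.
$$

Apply this to $Y_{ab}=\delta_{abcd}$ for each pair $c,d$. Eqn (19) becomes

$$
\tfrac12(\|\delta\|^2)'\ge\left(14-\tfrac{72}7\right)\|\delta\|^2=\tfrac{26}7\|\delta\|^2.
$$

Since $\delta$ is bounded, it vanishes. This completes the proof.

The argument can be started at any scale. So every other potential either meets a Landau pole or is unbounded below at arbitrarily high scales.

**Consequences and Tests of the Result**: by uniqueness, $V$ inherits every symmetry of the Yukawa couplings.

Below the critical surface its ultraviolet form is universal. There $\zeta$ has a finite limit with the same linear relations among the $\zeta_a$, so $w$ is of exact order $e^{-4s}$ on the coupled fields. The correction (18) is $O(e^{-8s})$, and $F\to0$ in the evolution of $m$. Eqn (14) then gives

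$$
V\simeq\frac{{\rm tr}(M^\dagger M)^2}{3g^2}\qquad(\mu\to\infty,\ x_0<x_c). \tag{20}
$$

As a test, take the multiplet of [1] with an arbitrary $3\times3$ generation matrix $f$, so that $m=(\tilde\sigma+i\vec\tau\cdot\vec{\tilde\pi})\otimes f$. One finds $F(z_a)=0$ and $G=2\,{\rm tr}(f^\dagger f)\,{\bf 1}$. Hence

$$
f'=(12\,{\rm tr}f^\dagger f-1)f,
$$

and the AF condition is ${\rm tr}f^\dagger f\le1/12$. For equal couplings this is $\rho\le1/36$.

The potential must be $\lambda(\tilde\sigma^2+\vec{\tilde\pi}^2)^2$. On the critical surface, $\lambda/g^2$ is the positive root of

$$
96(\lambda/g^2)^2+18\,\lambda/g^2=12\,{\rm tr}(f^\dagger f)^2.
$$

For equal couplings this gives $24\lambda/g_y^2=\sqrt{6777}-81$, while eqn (20) gives $24\lambda/g_y^2\simeq48\rho$ below the surface. Both values agree with those found for this model in [7].

Existence and uniqueness also hold for five flavours. Embed the Yukawa matrices in $6\times6$ ones, and multiply $z^2$ and $v$ by 3 and $s$ by $1/3$. One recovers eqns (5) and (6) with 14 replaced by 46. This strengthens every upper bound used above and leaves $v_0$ above a positive multiple of $w$. With four or fewer flavours the linear term in eqn (5) changes sign, and every nonzero Yukawa coupling has a Landau pole.

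**Four Jet Events**: pair-produced scalars give four jets through their decays to $\bar qq$. Consider a mass eigenstate $e_a\phi_a$ of mass $M_\phi$, with $|e|=1$. At leading order and for massless quarks,

$$
\Gamma_{\bar qq}/M_\phi=\tfrac32\,\alpha_s\;e\cdot Ge.
$$

Quark masses can only reduce this width. We use six-flavour couplings at a common scale and neglect threshold corrections. Eqns (8) and (11) then give, in every AF extension,

$$
\frac{\Gamma_{\bar qq}}{M_\phi}<0.359\,\alpha_s,\qquad \sum_{\rm scalars}\frac{\Gamma_{\bar qq}}{M_\phi}\le6\,\alpha_s. \tag{21}
$$

The 72-scalar model saturates the sum rule. The first bound is within 2% of the best possible, as the following model shows.

Take $z_0=\alpha{\bf 1}$ and $z_b=i\beta T^b$, where the 35 generators of $SU(6)$ satisfy ${\rm tr}\,T^bT^c=\delta^{bc}$. Using $T^cT^c=35/6$ and $T^cT^bT^c=-T^b/6$, the conditions $z'=0$ become

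$$
39\alpha^2-\tfrac{35}6\beta^2=1,\qquad \tfrac{23}2\beta^2-\alpha^2=1.
$$

Thus $\alpha^2=13/332$ and $\beta^2=15/166$. The flavour singlet has $\Gamma_{\bar qq}/M_\phi=\frac{117}{332}\alpha_s$, which is 41% above the ceiling for the multiplet of [1]. Our theorem supplies a stable AF potential for this model without any quartic equation being solved.

| Model on its critical surface | Scalars | Largest $\Gamma_{\bar qq}/\alpha_sM_\phi$ | $\sum\Gamma_{\bar qq}/\alpha_sM_\phi$ |
|---|---|---|---|
| One scalar, one flavour | 1 | 1/6 | 1/6 |
| Chiral multiplet, any $f$ | 4 | 1/4 | 1 |
| Singlet and adjoint of $SU(6)$ | 36 | 0.352 | 5.10 |
| $U(6)\times U(6)$ multiplet | 72 | 1/12 | 6 |
| Bound for every AF extension | any | 0.359 | 6 |

**Other Approaches**: the closest precedent is the work of Harada, Kikukawa, Kugo and Nakano [6]. For a single Yukawa and a single quartic coupling, they showed that nontriviality and stability confine the theory to a line. Related solutions appear in [4,5], and for the chiral multiplet in [7].

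For general theories, Giudice, Isidori, Salvio and Strumia [8] reduced total AF to algebraic equations, which must be solved for each model. Bond and Litim [13] derived general theorems for the gauge and Yukawa sectors, with existence and stability of the scalar solution as additional conditions. Pannell and Stergiou [14] proved a uniqueness theorem for infrared-attractive quartic fixed points at given Yukawa couplings in $4-\varepsilon$ dimensions. It does not assert that such a point exists or that its potential is bounded below. The $U(N_F)\times U(N_F)$ multiplet and its vacuum stability were studied in [15]. Table 1 summarises the comparison.

**Table 1: Comparison**

| | One quartic [1,4,6,7] | General methods [8,13,14] | This letter |
|---|---|---|---|
| Scalars | one multiplet | arbitrary | any colour singlets in QCD |
| Yukawa couplings | one | fixed flows or fixed points | every pole-free trajectory |
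| Real quartic solution | found directly | checked per model | always exists |
| Bounded below | checked directly | checked per model | always, by eqn (4) |
| Stable solution unique | yes | not established | yes |

The result concerns the one-loop flow of quartic potentials in the strong sector. It does not cover the non-polynomial potentials of [16]. Gauging $SU(2)_L$ shifts the critical Yukawa coupling and adds a source to eqn (3) [7], so eqns (4) and (21) are not claimed for that case. Limits on flavour changing neutral currents will further restrict which Yukawa matrices are phenomenologically acceptable.

Within this setting, the mechanism of [1] needs neither its particular multiplet nor its chiral symmetry. The stable AF colour singlet extensions of QCD are in one-to-one correspondence with the Yukawa couplings satisfying eqn (8).

**References**

[1] N. D. Hari Dass and V. Soni, hep-ph/9709391.

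[2] ALEPH Collaboration, Z. Phys. C **71**, 179 (1996).

[3] ALEPH Collaboration, Phys. Lett. B **420**, 196 (1998); DELPHI Collaboration, Phys. Lett. B **448**, 311 (1999).

[4] T. P. Cheng, E. Eichten and L.-F. Li, Phys. Rev. D **9**, 2259 (1974).

[5] J. Kubo, K. Sibold and W. Zimmermann, Nucl. Phys. B **259**, 331 (1985).

[6] M. Harada, Y. Kikukawa, T. Kugo and H. Nakano, hep-ph/9407398.

[7] N. D. Hari Dass and V. Soni, hep-th/9911074.

[8] G. F. Giudice, G. Isidori, A. Salvio and A. Strumia, arXiv:1412.2769.

[9] F. F. Hansen et al., arXiv:1706.06402.

[10] G. Cacciapaglia, F. Sannino and S. Wagner, arXiv:2605.08294.

[11] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B **236**, 221 (1984); B **249**, 70 (1985).

[12] S. Coleman and D. J. Gross, Phys. Rev. Lett. **31**, 851 (1973); I. Jack and H. Osborn, Nucl. Phys. B **343**, 647 (1990).

[13] A. D. Bond and D. F. Litim, arXiv:1608.00519; arXiv:1801.08527.

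[14] W. H. Pannell and A. Stergiou, arXiv:2305.14417.

[15] D. F. Litim and F. Sannino, arXiv:1406.2337; D. F. Litim, M. Mojaza and F. Sannino, arXiv:1501.03061.

[16] H. Gies, R. Sondenheimer, A. Ugolotti and L. Zambelli, Eur. Phys. J. C **79**, 101 (2019).
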